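\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\let\theta\vartheta

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

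\title{Toposes over which left adjoints are automatically indexed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Grothendieck toposes $\Scal$ over which left adjoints are automatically indexed. Every essential geometric morphism between $\Scal$-toposes has an $\Scal$-indexed left adjoint if and only if every homomorphism between generalized points of $\Scal$ is invertible. Every $\Scal$-enriched left adjoint between $\Scal$-toposes is $\Scal$-indexed if and only if every \emph{surjective} homomorphism is invertible. Both statements are cases of one theorem, which says exactly when a family of Frobenius identities implies all the others. We deduce that a geometric morphism between Grothendieck toposes is locally connected if and only if all its pullbacks are essential. Finally, we characterize the Boolean toposes over which essential implies locally connected, and the regular toposes over which cartesian closed implies locally connected.
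\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f : \Fcal \to \Scal$ be a geometric morphism such that $f^*$ has a left adjoint $f_!$. Each morphism $A \to B$ in $\Scal$ and each $X \to f^*B$ in $\Fcal$ then give rise to a Frobenius map
\begin{equation} \label{eq:intro}
f_!(X \times_{f^*B} f^*A) \longrightarrow f_!(X) \times_B A,
\end{equation}
and we obtain three notions, depending on how many of these maps we ask to be invertible. If we ask nothing, $f$ is \textbf{essential}. If we ask it for $B=1$, then $f_!$ is $\Scal$-\textbf{enriched}, which means that $f^*$ is cartesian closed. If we ask it in general, then $f_!$ is $\Scal$-\textbf{indexed}, and $f$ is called \textbf{locally connected} \cite{barr-pare}. The three notions agree for $\Scal = \Sets$. Examples by Hemelaer and Rogers \cite{hemelaer-rogers} and by Garner and Streicher \cite{garner-streicher} show that over other toposes they differ, even under strong further assumptions on $f$.

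Following a question of Menni, Hemelaer \cite{hemelaer} studied the toposes over which the distinction disappears. He calls $\Scal$ \textbf{EILC} if all essential geometric morphisms to $\Scal$ are locally connected, and \textbf{CILC} if this holds for those with cartesian closed inverse image functor. He proved that Jacobson spaces, Boolean \'etendues and compact groups give EILC toposes, and that a presheaf topos is EILC precisely when its site is a groupoid. He also proved that weakly Jacobson toposes and Boolean toposes are CILC, the latter extending a result of Menni \cite{menni}.

The same three notions make sense for a geometric morphism $f : \Fcal \to \Ecal$ between any two toposes over $\Scal$, and this is the generality in which they are needed when $\Scal$ takes the place of the category of sets. The purpose of this article is to determine, among all Grothendieck toposes $\Scal$, those over which the notions agree in this generality. The answer depends only on the homomorphisms between generalized points of $\Scal$, that is, between models of a geometric theory classified by $\Scal$. We will show:
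\begin{itemize}
\item \emph{$f_!$ is $\Scal$-indexed for every essential morphism $f$ between $\Scal$-toposes if and only if every homomorphism between points of $\Scal$ is invertible;}
\item \emph{every $\Scal$-enriched left adjoint between $\Scal$-toposes is $\Scal$-indexed if and only if every surjective homomorphism between points of $\Scal$ is invertible.}
\end{itemize}
Toposes with the first property are known as \textbf{grouplike}. We call those with the second property \textbf{Hopfian}. Our main result, Theorem \ref{thm:main}, treats an arbitrary class $\Sigma$ of morphisms in $\Scal$: the Frobenius identities for $\Sigma$ imply all the others if and only if every homomorphism whose naturality squares at $\Sigma$ are weak pullbacks is invertible.

The proof is a forcing argument. From a single Frobenius map that is not invertible we build a site, whose objects record where invertibility fails. The topos of sheaves for the dense topology on this site carries a homomorphism that is not invertible, and each Frobenius identity that does hold becomes a surjectivity property of this homomorphism.

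Section \ref{sec:base-change} contains consequences for local connectedness. We obtain a criterion for being EILC or CILC that includes the theorems of \cite{hemelaer} on Jacobson spaces and on toposes that are weakly Jacobson over $\Sets$. It shows that all locally decidable toposes are CILC, among them all localic toposes and all petit \'etale toposes. We also obtain a result with no hypothesis on the base: a geometric morphism between Grothendieck toposes is locally connected if and only if all its pullbacks are essential (Theorem \ref{thm:universal}). So local connectedness is exactly what is needed to make the notion of essential morphism stable under base change.

The properties EILC and CILC involve only morphisms with codomain $\Scal$ itself. They are strictly weaker than being grouplike and Hopfian, and we do not characterize them for all toposes. In Section \ref{sec:converse} we do so for two classes. A Boolean topos is EILC if and only if it is grouplike. For the continuous actions of a non-archimedean Polish group, this means that the group has a complete left-invariant metric. The classifying topos of a regular theory is CILC if and only if it is Hopfian, if and only if it is localic. For these toposes, being CILC is moreover equivalent to a positive answer to the question of Lawvere and Menni \cite{lawvere-menni} whether precohesive morphisms are locally connected.

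Two earlier ideas should be mentioned. First, for bounded morphisms, the fact that grouplike toposes are EILC can also be read off from the theorem of Pitts that the morphism opposite an essential morphism in a comma square is locally connected (see \cite{bunge-funk}). Second, the role of surjections has a precedent in Lyndon's theorem \cite{lyndon}: the formulas preserved by surjective homomorphisms are the positive ones, in which universal quantifiers are allowed but implications are not. This is the difference between exponentials and dependent products, which Garner and Streicher \cite{garner-streicher} already suggested viewing as a matter of definability.

\section{Background on Frobenius maps and homomorphisms}

All toposes are Grothendieck toposes, with one exception: a topos denoted by $\Fcal$ may be any elementary topos, unless stated otherwise. In this way EILC and CILC have the same meaning as in \cite{hemelaer}. We fix a base topos $\Scal$.

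\begin{definition}
Let $r : \Fcal \to \Scal$ and $p : \Ecal \to \Scal$ be geometric morphisms. A \textbf{left adjoint over $\Scal$} is a functor $T : \Fcal \to \Ecal$ that has a right adjoint, together with a natural transformation $\varepsilon : Tr^* \to p^*$. For $m : A \to B$ in $\Scal$ and $X \to r^*B$ in $\Fcal$, the projections and $\varepsilon$ induce a \textbf{Frobenius map}
\begin{equation*}
\theta : T(X \times_{r^*B} r^*A) \longrightarrow TX \times_{p^*B} p^*A.
\end{equation*}
We say that $T$ is \textbf{Frobenius at $m$} if $\theta$ is invertible for all $X \to r^*B$. We call $T$ \textbf{enriched} if it is Frobenius at all morphisms $A \to 1$, and \textbf{indexed} if it is Frobenius at all morphisms.
\end{definition}

The last two conditions say that $T$ preserves tensors by objects of $\Scal$, and that the induced functors $\Fcal/r^*B \to \Ecal/p^*B$ commute with reindexing.

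The main example is $T = f_!$, for an essential geometric morphism $f : \Fcal \to \Ecal$ with $r = pf$. Here $\varepsilon$ is the counit $f_!f^*p^* \to p^*$. Passing to right adjoints, we see that $f_!$ is Frobenius at $m$ if and only if $f^*$ preserves dependent products along $p^*m$. If $p$ is the identity, we recover \eqref{eq:intro}. Recall also that a geometric morphism with cartesian closed inverse image functor is always essential \cite[Theorem 2]{barr-pare}.

\begin{lemma} \label{lmm:basic}
Let $T : \Fcal \to \Ecal$ be a left adjoint over $\Scal$.
\begin{enumerate}
\item The class of morphisms at which $T$ is Frobenius contains the isomorphisms and is stable under pullback.
\item For every geometric morphism $h : \Ecal' \to \Ecal$, the functor $h^*T$ is a left adjoint over $\Scal$, with Frobenius maps $h^*\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A' \to B'$ is a pullback of $A \to B$, then its Frobenius map at $X \to r^*B'$ is the Frobenius map of $A \to B$ at $X \to r^*B' \to r^*B$. The claim about isomorphisms is clear, and (2) holds because $h^*$ preserves pullbacks.
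\end{proof}

By a \textbf{point} of $\Scal$ we always mean a generalized point, i.e.\ a geometric morphism $p : \Ecal \to \Scal$. A \textbf{homomorphism} $\alpha : q \to p$, between points with the same domain, is a natural transformation $q^* \to p^*$.

\begin{definition}
A homomorphism $\alpha : q \to p$ is \textbf{surjective at} $m : A \to B$ if the map
\begin{equation*}
q^*A \longrightarrow q^*B \times_{p^*B} p^*A
\end{equation*}
is an epimorphism. For a class $\Sigma$ of morphisms, $\alpha$ is \textbf{$\Sigma$-surjective} if it is surjective at every member of $\Sigma$. We say that $\Sigma$ \textbf{detects isomorphisms} if every $\Sigma$-surjective homomorphism between points of $\Scal$ is invertible.
\end{definition}

Surjectivity at $A \to 1$ says that $\alpha_A$ is an epimorphism, and surjectivity at the diagonal $A \to A \times A$ says that $\alpha_A$ is a monomorphism. So $\alpha$ is invertible if and only if it is surjective at every morphism. We write $\Sigma_1$ for the class of all morphisms $A \to 1$, and we call $\alpha$ \textbf{surjective} if it is $\Sigma_1$-surjective. Every object is a colimit of objects in a given generating family, so both surjectivity and invertibility can be checked on generators.

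\begin{definition}
The topos $\Scal$ is \textbf{grouplike} if every homomorphism between its points is invertible. It is \textbf{Hopfian} if every surjective homomorphism between its points is invertible.
\end{definition}

In other words, $\Scal$ is grouplike if $\varnothing$ detects isomorphisms, and Hopfian if $\Sigma_1$ does.

\begin{remark}
If $\Scal$ is coherent, both properties can be tested on points $\Sets \to \Scal$. Indeed, surjectivity has to be imposed only on coherent objects, so the homomorphisms and the surjective homomorphisms are each the models of a coherent theory. By Deligne's theorem, the generic one is invertible as soon as all its stalks are.
\end{remark}

\begin{lemma} \label{lmm:complemented}
Let $\alpha : q \to p$ be a homomorphism. If $V \subseteq B$ is complemented, then $q^*V = \alpha_B^{-1}(p^*V)$. In particular, $\alpha_A$ is a monomorphism for every decidable object $A$.
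\end{lemma}
\begin{proof}
Write $B = V \sqcup V'$. Then $\alpha_B = \alpha_V \sqcup \alpha_{V'}$, which gives the first claim. The second is the case of the diagonal $A \subseteq A \times A$.
\end{proof}

\section{Grouplike toposes and Hopfian toposes}

We first show how a failure of the Frobenius identity produces a homomorphism. We use the following standard fact \cite[Section VII.10]{maclane-moerdijk}. Let $\pi : \PP \to \Ccal$ be a functor between small sites with the \textbf{covering lifting property}: for every object $k$ of $\PP$ and every covering sieve $R$ on $\pi(k)$, the sieve $\pi^{-1}(R)$ covers $k$. Then there is a geometric morphism $\Sh(\PP) \to \Sh(\Ccal)$ whose inverse image functor sends $F$ to the sheafification of $F \circ \pi$.

\begin{proposition}[Forcing] \label{prop:forcing}
Let $T : \Fcal \to \Ecal$ be a left adjoint over $\Scal$, and let $\Sigma$ be the class of all morphisms at which $T$ is Frobenius. Suppose that $m : A \to B$ is not in $\Sigma$, while its diagonal $A \to A \times_B A$ is in $\Sigma$. Then there are geometric morphisms $h : \Zcal \to \Ecal$ and $q : \Zcal \to \Scal$, and a $\Sigma$-surjective homomorphism $\alpha : q \to ph$ that is not surjective at $m$.
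\end{proposition}
\begin{proof}
Choose $X \to r^*B$ for which the Frobenius map of $m$ is not invertible. For $C$ in $\Scal/B$ we write
\begin{equation*}
C_A = C \times_B A, \qquad LC = T(X \times_{r^*B} r^*C).
\end{equation*}
The functor $L : \Scal/B \to \Ecal$ is a composite of left adjoints, so it preserves colimits. The transformation $\varepsilon$ gives natural maps $LC \to p^*C$, and by definition of $\Sigma$ we have
\begin{equation} \label{eq:star}
LC' \cong LC \times_{p^*C} p^*C' \qquad \text{for every } C' \to C \text{ in } \Sigma.
\end{equation}
Consider the Frobenius maps
\begin{equation*}
\theta_C : L(C_A) \longrightarrow LC \times_{p^*B} p^*A.
\end{equation*}
They are natural in $C$, each $\theta_C$ is a morphism over $p^*(C_A)$, and $\theta_B$ is not invertible.

\medskip
\emph{Step 1: conditions.}
A \textbf{condition} is a triple $(U,C,u)$, with $U$ in $\Ecal$, $C$ in $\Scal/B$ and $u : U \to p^*(C_A)$. We denote the two components of $u$ by $u_1 : U \to p^*C$ and $u_2 : U \to p^*A$. A morphism $(U',C',u') \to (U,C,u)$ consists of a map $U' \to U$ and a map $C' \to C$ over $B$, commuting with $u'$ and $u$. For $D \to C$ we can regard $\theta_D$ as a morphism over $p^*(C_A)$ and pull it back along $u$. We call the condition \textbf{good} if $u^*\theta_D$ is invertible for every $D \to C$, and \textbf{bad} otherwise. For example, $(p^*A, B, \mathrm{id})$ is bad.

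We claim that $(U,C,u)$ is good in each of the following cases.
\begin{enumerate}
\item[(a)] There is a jointly epimorphic family $\{U_i \to U\}$ such that each restriction $(U_i, C, u|_{U_i})$ is good.
\item[(b)] There is a jointly epimorphic family $\{C_i \to C\}$ such that each pullback $(U \times_{p^*C} p^*C_i,\, C_i,\, u^{i})$ is good, where $u^i$ is the base change of $u$.
\item[(c)] There is a morphism $C' \to C$ in $\Sigma$ and a lift $u' : U \to p^*(C'_A)$ of $u$ such that $(U,C',u')$ is good.
\item[(d)] The map $u$ factors through $p^*s$, for some section $s : C \to C_A$ of the projection.
\end{enumerate}

Case (a) holds because invertibility of a morphism over $U$ can be checked on a cover of $U$.

In case (b), suppose first that $D \to C$ factors through some $C_i$. Then $u^*\theta_D$ agrees, as a morphism of $\Ecal$, with $(u^i)^*\theta_D$, so it is invertible. An arbitrary $D \to C$ is the colimit of a diagram formed by the objects $D \times_C C_i$ and $D \times_C C_i \times_C C_j$. The domain and codomain of $u^*\theta_D$ preserve colimits as functors of $D$ in $\Scal/C$, so $u^*\theta_D$ is invertible.

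In case (c), take $D \to C$ and put $D' = D \times_C C'$. The maps $D' \to D$ and $D'_A \to D_A$ are in $\Sigma$, by Lemma \ref{lmm:basic}. So \eqref{eq:star} identifies $\theta_{D'}$ with the pullback of $\theta_D$ along $p^*(C'_A) \to p^*(C_A)$. Hence $u^*\theta_D \cong (u')^*\theta_{D'}$ is invertible.

In case (d), take $D \to C$ and let $s_D : D \to D_A$ be the pullback of $s$. It is also a pullback of the diagonal of $m$, so it is in $\Sigma$. By \eqref{eq:star}, the map $L(s_D)$ identifies $LD$ with the pullback of $L(D_A)$ along $p^*s$. The pullback of $LD \times_{p^*B} p^*A$ along $p^*s$ is $LD$ as well. Under these identifications, the pullback of $\theta_D$ is the composite $LD \to L(D_A) \to LD$, which is the identity. So $u^*\theta_D$ is invertible, and the claim is proved.

\medskip
\emph{Step 2: the site.}
Choose small generating full subcategories $\Ccal \subseteq \Scal$ and $\Ucal \subseteq \Ecal$. With the jointly epimorphic sieves as coverings, they are sites for $\Scal$ and $\Ecal$. Let $\PP$ be the small category of bad conditions $(U,C,u)$ such that $U$ is in $\Ucal$ and the underlying object of $C$ is in $\Ccal$. We have the following refinement property:
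\begin{enumerate}
\item[$(\dagger)$] Given a bad condition $(U,C,u)$, a cover of $U$ and a cover of $C$, there is a morphism $(U',C',u') \to (U,C,u)$ with domain in $\PP$, such that $U' \to U$ and $C' \to C$ factor through members of these covers.
\end{enumerate}
Indeed, refine the cover of $C$ to one by objects $C_i$ of $\Ccal$. By (b), the pullback of the condition to some $C_i$ is bad. Now pull back the cover of $U$ to $U \times_{p^*C} p^*C_i$, refine it to a cover by objects of $\Ucal$, and apply (a). In particular, $\PP$ is nonempty.

We give $\PP$ the dense topology: a sieve $R$ covers $k$ if for every $k' \to k$ there is a $k'' \to k'$ such that the composite is in $R$. Put $\Zcal = \Sh(\PP)$. Covers in $\Scal$ and $\Ecal$ are stable under pullback, so $(\dagger)$ shows that the projections $\PP \to \Ccal$ and $\PP \to \Ucal$ have the covering lifting property. We get geometric morphisms $q : \Zcal \to \Scal$ and $h : \Zcal \to \Ecal$, where $q^*E$ and $h^*W$ are the sheafifications of
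\begin{equation*}
(U,C,u) \mapsto \Hom_\Scal(C,E) \qquad \text{and} \qquad (U,C,u) \mapsto \Hom_\Ecal(U,W).
\end{equation*}
The assignment that sends $e : C \to E$ to $p^*e \circ u_1 : U \to p^*E$ is natural in the condition and in $E$. Its sheafification is a homomorphism $\alpha : q \to ph$.

\medskip
\emph{Step 3: surjectivity.}
Sheafification preserves pullbacks, and it turns a map of presheaves into an epimorphism precisely when that map is locally surjective. So $\alpha$ is surjective at a morphism $n : E' \to E$ if and only if the following holds:
\begin{enumerate}
\item[$(\ddagger)$] For all $(U,C,u)$ in $\PP$, $e : C \to E$ and $w : U \to p^*E'$ with $p^*n \circ w = p^*e \circ u_1$, there are a morphism $(U',C',u') \to (U,C,u)$ in $\PP$ and a map $e' : C' \to E'$ such that $ne' = e|_{C'}$ and $p^*e' \circ u'_1 = w|_{U'}$.
\end{enumerate}

Let $n$ be in $\Sigma$. Given data as in $(\ddagger)$, the projection $C \times_E E' \to C$ is in $\Sigma$, and $u$ and $w$ together define a condition $(U,\, C \times_E E',\, (u,w))$. This condition is bad by (c). By $(\dagger)$ it receives a morphism from an object $(U',C',u')$ of $\PP$, and we can take for $e'$ the composite $C' \to C \times_E E' \to E'$. So $\alpha$ is $\Sigma$-surjective.

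Finally, suppose that $(\ddagger)$ holds for $n = m$. Apply it to any object of $\PP$, with $e$ the structure map $C \to B$ and with $w = u_2$. We find a bad condition $(U',C',u')$ and a map $e' : C' \to A$ over $B$ such that $p^*e' \circ u'_1 = u'_2$. Then $u'$ factors through $p^*s$ for $s = (\mathrm{id},e')$, so the condition is good by (d). This is a contradiction, and hence $\alpha$ is not surjective at $m$.
\end{proof}

The homomorphism just constructed has as codomain a restriction of the given point $p$. This leads to the following definition.

\begin{definition}
Let $\Sigma$ be a class of morphisms in $\Scal$. A point $p : \Ecal \to \Scal$ is \textbf{$\Sigma$-rigid} if, for every $h : \Zcal \to \Ecal$, every $\Sigma$-surjective homomorphism with codomain $ph$ is invertible.
\end{definition}

\begin{corollary} \label{cor:rigid}
Let $p : \Ecal \to \Scal$ be $\Sigma$-rigid, and let $T : \Fcal \to \Ecal$ be a left adjoint over $\Scal$ that is Frobenius at every member of $\Sigma$. Then $T$ is indexed.
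\end{corollary}
\begin{proof}
Suppose that $T$ is Frobenius at the diagonal of a morphism $m$. Then it is Frobenius at $m$, because otherwise Proposition \ref{prop:forcing} gives a $\Sigma$-surjective homomorphism $q \to ph$ that is not invertible. The diagonal of a monomorphism is an isomorphism, so $T$ is Frobenius at all monomorphisms. The diagonal of any morphism is a monomorphism, so $T$ is Frobenius at all morphisms.
\end{proof}

In the other direction, every homomorphism can be turned into an essential geometric morphism.

\begin{proposition}[Realization] \label{prop:realization}
Let $\alpha : q \to p$ be a homomorphism between points $\Zcal \to \Scal$. Then there is an essential geometric morphism $f$ between Grothendieck toposes over $\Scal$ such that, for every morphism $m$ in $\Scal$, the functor $f_!$ is Frobenius at $m$ if and only if $\alpha$ is surjective at $m$.
\end{proposition}
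\begin{proof}
Let $\Ecal$ be the topos of arrows $W_0 \to W_1$ in $\Zcal$, and let $\Fcal$ be the topos of spans $X_1 \leftarrow X_0 \to X_2$ in $\Zcal$. The functor $A \mapsto (\alpha_A : q^*A \to p^*A)$ preserves colimits and finite limits, so it defines a geometric morphism $\Ecal \to \Scal$. We define $f : \Fcal \to \Ecal$ by
\begin{equation*}
f^*(W) = (W_1 \leftarrow W_0 \to W_1), \qquad f_!(X) = (X_0 \to X_1 \sqcup_{X_0} X_2).
\end{equation*}

Take $m : A \to B$ and a span $X$ over $p^*B \leftarrow q^*B \to p^*B$. Write $M = X_0 \times_{q^*B} q^*A$, and $X_i' = X_i \times_{p^*B} p^*A$ for $i = 0,1,2$. The first component of the Frobenius map is the identity of $M$. Since pushouts are stable under pullback, the second component is
\begin{equation} \label{eq:pushouts}
X_1' \sqcup_{M} X_2' \longrightarrow X_1' \sqcup_{X_0'} X_2'.
\end{equation}
Here $M \to X_0'$ is the base change of $q^*A \to q^*B \times_{p^*B} p^*A$ along $X_0 \to q^*B$. If $\alpha$ is surjective at $m$, then $M \to X_0'$ is an epimorphism, so \eqref{eq:pushouts} is invertible.

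Conversely, take for $X$ the constant span on $q^*B$. Then \eqref{eq:pushouts} is the codiagonal of the cokernel pair of $q^*A \to q^*B \times_{p^*B} p^*A$. It is invertible only if this map is an epimorphism.
\end{proof}

\begin{theorem} \label{thm:main}
Let $\Scal$ be a Grothendieck topos and let $\Sigma$ be a class of morphisms in $\Scal$. Then the following are equivalent:
\begin{enumerate}
\item $\Sigma$ detects isomorphisms;
\item every left adjoint over $\Scal$ that is Frobenius at all members of $\Sigma$ is indexed;
\item for every essential geometric morphism $f$ between Grothendieck toposes over $\Scal$, if $f_!$ is Frobenius at all members of $\Sigma$, then $f_!$ is indexed.
\end{enumerate}
In particular, all left adjoints over $\Scal$ are indexed if and only if $\Scal$ is grouplike, and all enriched left adjoints over $\Scal$ are indexed if and only if $\Scal$ is Hopfian. In both statements it is enough to consider left adjoints of the form $f_!$.
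\end{theorem}
\begin{proof}
If (1) holds, then every point is $\Sigma$-rigid, and (2) follows from Corollary \ref{cor:rigid}. Statement (3) is a special case of (2). Assume (3), let $\alpha$ be $\Sigma$-surjective, and take $f$ as in Proposition \ref{prop:realization}. Then $f_!$ is Frobenius at all members of $\Sigma$, hence at all morphisms. So $\alpha$ is surjective at all morphisms, i.e.\ it is invertible. The last statements are the cases $\Sigma = \varnothing$ and $\Sigma = \Sigma_1$.
\end{proof}

\begin{example} \label{ex:finite-test}
Other choices of $\Sigma$ are useful as well.
\begin{enumerate}
\item Let $e : \Scal \to \Scal_0$ be a geometric morphism, and let $\Sigma$ consist of all morphisms of the form $e^*m$. We find that every $\Scal_0$-indexed left adjoint over $\Scal$ is $\Scal$-indexed if and only if composition with $e$ reflects invertibility of homomorphisms.
\item The Zariski topos classifies local rings. Let $R$ be the generic one. A surjective ring homomorphism with zero kernel is invertible, so the two morphisms $R \to 1$ and $0 : 1 \to R$ detect isomorphisms. To prove that an essential geometric morphism to the Zariski topos is locally connected, it is therefore enough to check \eqref{eq:intro} for these two morphisms.
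\item The topos of simplicial sets classifies linear orders with distinct endpoints, and a bijective homomorphism of linear orders is invertible. So here it is enough to check \eqref{eq:intro} for $\Delta^1 \to 1$ and for the diagonal of $\Delta^1$.
\end{enumerate}
\end{example}

\section{Local connectedness and base change} \label{sec:base-change}

For geometric morphisms with codomain $\Scal$ itself, we do not need all points to be rigid. As in \cite[Proposition 2.6]{hemelaer}, a jointly surjective family suffices.

\begin{proposition} \label{prop:enough-rigid}
Suppose that $\Scal$ has a jointly surjective family of $\Sigma$-rigid points. Let $f : \Fcal \to \Scal$ be essential, with $f_!$ Frobenius at all members of $\Sigma$. Then $f$ is locally connected. In particular, grouplike toposes are EILC and Hopfian toposes are CILC.
\end{proposition}
\begin{proof}
Let $\theta$ be a Frobenius map of $f_!$. For each point $p_i$ in the family, $p_i^*f_!$ is indexed, by Lemma \ref{lmm:basic} and Corollary \ref{cor:rigid}. So each $p_i^*\theta$ is invertible, and then so is $\theta$. For the last claim, use the family consisting of the identity.
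\end{proof}

\begin{example} \label{ex:jacobson} \
\begin{enumerate}
\item Let $i : \Ecal \to \Scal$ be a closed inclusion with $\Ecal$ grouplike, and let $V \subseteq 1$ be its open complement. A homomorphism $q \to ih$ gives a map $q^*V \to 0$. So $q$ factors through $i$, and the homomorphism comes from one between points of $\Ecal$. Hence $i$ is $\varnothing$-rigid. It follows that a topos is EILC if its grouplike closed subtoposes are jointly surjective. This includes sheaves on a Jacobson space \cite[Theorem 3.3]{hemelaer}.
\item Let $p$ be the composite of a closed inclusion $\Ecal \to \Scal/E$, with $\Ecal$ grouplike, and the projection $\Scal/E \to \Scal$. This factorization corresponds to a global section $e$ of $p^*E$. If $\alpha : q \to ph$ is surjective, then the fiber of $\alpha_E$ over $h^*e$ is well-supported. After slicing over this fiber, $\alpha$ lifts to a homomorphism between points of $\Scal/E$, which is invertible by (1). Hence $p$ is $\Sigma_1$-rigid. This recovers the fact that toposes that are weakly Jacobson over $\Sets$ are CILC \cite[Theorem 5.3]{hemelaer}.
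\item The topos of sheaves on $\mathrm{Spec}(\ZZ)$ is EILC but not grouplike. The topos of reflexive graphs is CILC, being the topos of presheaves on a finite monoid \cite[Example 5.9]{hemelaer}. It is not Hopfian, because the source map from edges to vertices is a surjective homomorphism between two of its points.
\end{enumerate}
\end{example}

A topos is \textbf{locally decidable} if its decidable objects form a generating family.

\begin{corollary} \label{cor:decidable}
Every locally decidable topos is Hopfian, and therefore CILC.
\end{corollary}
\begin{proof}
By Lemma \ref{lmm:complemented}, a surjective homomorphism is invertible on decidable objects.
\end{proof}

This applies to Boolean toposes. It applies to the petit \'etale topos of any scheme, because a separated \'etale morphism has an open and closed diagonal. It also applies to all localic toposes, for instance to the space in \cite[Example 5.6]{hemelaer}, for which the property was left undecided there.

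Although few toposes are grouplike, every topos is covered by a grouplike one.

\begin{lemma} \label{lmm:cover}
For every topos $\Scal$ there is an open surjection $\pi : \Sh(Y) \to \Scal$, with $Y$ a locale such that $\Sh(Y)$ is grouplike.
\end{lemma}
\begin{proof}
There is an open surjection $\Sh(Y_0) \to \Scal$ with $Y_0$ a locale, and open surjections are stable under pullback and composition \cite{joyal-tierney}. Since every frame is a quotient of a free one, $Y_0$ is a sublocale of a power $\mathbb{S}^I$ of the Sierpinski space. Let $\NN_\infty$ be the one-point compactification of $\NN$. The map $\NN_\infty \to \mathbb{S}$ that sends $\NN$ to the open point and $\infty$ to the closed point is an open surjection, and hence so is $\NN_\infty^I \to \mathbb{S}^I$. Let $Y \to Y_0$ be its pullback. Then $Y$ is a sublocale of a Stone space, so $\Sh(Y)$ is generated by complemented subterminal objects. Every homomorphism is invertible on these, by Lemma \ref{lmm:complemented} with $B = 1$.
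\end{proof}

\begin{theorem} \label{thm:universal}
Let $f : \Fcal \to \Scal$ be a geometric morphism between Grothendieck toposes. Then the following are equivalent:
\begin{enumerate}
\item $f$ is locally connected;
\item every pullback of $f$ is essential;
\item the pullback of $f$ along the morphism $\pi$ of Lemma \ref{lmm:cover} is essential.
\end{enumerate}
\end{theorem}
\begin{proof}
Locally connected morphisms are stable under pullback \cite[Theorem C3.3.15]{elephant}, so (1) implies (2), which in turn implies (3). If (3) holds, then the pullback along $\pi$ is locally connected, by Proposition \ref{prop:enough-rigid}. A geometric morphism is locally connected if its pullback along an open surjection is \cite[C5.1.7]{elephant}, so (1) follows.
\end{proof}

\section{Boolean toposes and regular toposes} \label{sec:converse}

The geometric morphism in Proposition \ref{prop:realization} does not have codomain $\Scal$. To prove that a topos fails to be EILC or CILC we need a second construction. It will be available when the homomorphism has an open point as its codomain.

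We use the following property of an open geometric morphism $p : \Ecal \to \Scal$, see \cite[Section C3.1]{elephant}. For every map $M \to p^*E$ there is a smallest subobject $\gen{M} \subseteq E$ such that the map factors through $p^*\gen{M}$, and for every $E' \to E$ we have
\begin{equation} \label{eq:open}
\gen{M \times_{p^*E} p^*E'} = \gen{M} \times_E E'.
\end{equation}
Every geometric morphism with Boolean codomain is open. \'Etale morphisms are open too, and for these $\gen{M}$ is the image of the transposed map $p_!M \to E$.

Recall that a geometric morphism $g$ with $g^*$ fully faithful is \textbf{hyperconnected} if the counit $g^*g_* \to 1$ is a monomorphism, and \textbf{local} if $g_*$ has a right adjoint. It is \textbf{precohesive} if it is hyperconnected, local and essential, and $g_!$ preserves finite products \cite{lawvere-menni}. In that case $g^*$ is cartesian closed.

Now fix an open point $p : \Ecal \to \Scal$, a homomorphism $\alpha : q \to p$, an object $W$ of $\Scal$ and a global section $b : 1 \to q^*W$. For $C \to W$ we put
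\begin{equation*}
NC = q^*C \times_{q^*W} 1,
\end{equation*}
and we write $\nu_C : NC \to p^*C$ for the restriction of $\alpha_C$. Note that $N$ is the inverse image functor of a geometric morphism $n : \Ecal \to \Scal/W$, and that $N(A \times W) = q^*A$. Given moreover a global section $k : 1 \to p^*K$, we write
\begin{equation*}
\sigma_k(C) \subseteq C \times K
\end{equation*}
for the subobject $\gen{NC}$ associated to the map $(\nu_C,k) : NC \to p^*(C \times K)$.

\begin{proposition} \label{prop:graphs}
In this situation there is an essential, hyperconnected, local geometric morphism $g : \Gcal \to \Scal$ with the following properties.
\begin{enumerate}
\item If $\alpha$ is surjective, then $g$ is precohesive.
\item If $g$ is locally connected, then $\sigma_k(C) = C \times_W \sigma_k(W)$ for all $k : 1 \to p^*K$ and all $C \to W$.
\end{enumerate}
\end{proposition}
\begin{proof}
The objects of $\Gcal$ are a variant of reflexive graphs. An object $X$ consists of $X_0$ in $\Scal$ and $X_1$ in $\Scal/W$, together with maps
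\begin{equation*}
i : X_0 \times W \to X_1, \qquad s : X_1 \to X_0, \qquad t : NX_1 \to p^*X_0,
\end{equation*}
such that $i$ is a map over $W$, the composite $si$ is the projection, and $t \circ Ni = \alpha_{X_0}$. Morphisms are pairs of maps commuting with $i$, $s$ and $t$.

Define a left exact functor $R : \Scal \to \Scal/W$ by $RA = (A \times W) \times_W n_*p^*A$. The identity and the transpose of $\alpha_A$ give a natural map $\lambda_A : A \times W \to RA$, and an object of $\Gcal$ is the same as a factorization $X_0 \times W \to X_1 \to RX_0$ of $\lambda_{X_0}$. So the forgetful functor $\Gcal \to \Scal \times \Scal/W$ is conservative and creates finite limits. It has a right adjoint, which sends $(A,D)$ to
\begin{equation*}
A' \times W \xrightarrow{\ (\mathrm{ev},\lambda)\ } D \times_W RA' \longrightarrow RA', \qquad \text{where } A' = A \times \textstyle\prod_W D.
\end{equation*}
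Indeed, in a morphism from $X$ to this object, the components $X_0 \to A$ and $X_1 \to D$ are arbitrary and determine the other two. Hence $\Gcal$ is the category of coalgebras for an accessible left exact comonad, so it is a Grothendieck topos.

The functor $g_*X = X_0$ has a right adjoint $A \mapsto (A,RA)$, and a fully faithful, left exact left adjoint $g^*A = (A, A \times W)$. The counit $g^*g_*X \to X$ is $(\mathrm{id},i)$, which is a monomorphism. So $g$ is hyperconnected and local.

A morphism $X \to g^*A$ is the same as a map $v : X_0 \to A$ such that $p^*v$ coequalizes $p^*s \circ \nu_{X_1}$ and $t$. Let $\delta(X) \subseteq X_0 \times X_0$ be the subobject $\gen{NX_1}$ associated to
\begin{equation*}
(p^*s \circ \nu_{X_1},\, t) : NX_1 \longrightarrow p^*(X_0 \times X_0).
\end{equation*}
The condition on $v$ says that its kernel pair contains $\delta(X)$. So $g$ is essential, and $g_!X$ is the coequalizer of $\delta(X) \rightrightarrows X_0$.

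(1) The product $X \times g^*A$ has components $X_0 \times A$ and $X_1 \times A$, and $N(X_1 \times A) = NX_1 \times q^*A$. If $\alpha$ is surjective, the latter covers $NX_1 \times p^*A$. Then \eqref{eq:open} gives $\delta(X \times g^*A) = \delta(X) \times \Delta_A$, with $\Delta_A$ the diagonal of $A$. For any object $Y$ of $\Gcal$, the map $X \times g^*Y_0 \to X \times Y$ now shows that $\delta(X \times Y)$ contains $\delta(X) \times \Delta_{Y_0}$. By symmetry it contains $\Delta_{X_0} \times \delta(Y)$. Products preserve coequalizers in each variable, so $X_0 \times Y_0 \to g_!(X \times Y)$ factors through $g_!X \times g_!Y$. This factorization is inverse to the canonical map, since both objects are quotients of $X_0 \times Y_0$. Further, $g_!1 = g_!g^*1 = 1$. So $g$ is precohesive.

(2) For $C \to W$, define an object $X^C$ by
\begin{equation*}
X^C_0 = C \sqcup (C \times K), \qquad X^C_1 = (X^C_0 \times W) \sqcup C.
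\end{equation*}
Here $i$ is the inclusion of the first summand, which determines $s$ and $t$ on that summand. On the second summand, $s$ is the inclusion $C \to X_0^C$ and $t$ is $(\nu_C,k) : NC \to p^*(C \times K)$. The evident map $X_0^W \to W$ defines a morphism $X^W \to g^*W$, and computing componentwise we find
\begin{equation*}
X^C \cong X^W \times_{g^*W} g^*C.
\end{equation*}
By the description of morphisms to $g^*A$, the object $g_!X^C$ is the pushout of
\begin{equation*}
C \longleftarrow \sigma_k(C) \longrightarrow C \times K.
\end{equation*}
In a topos, a pushout along a monomorphism is also a pullback. So $\sigma_k(C)$ is the fiber product of $C$ and $C \times K$ over $g_!X^C$. If $g$ is locally connected, then the diagram $C \to g_!X^C \leftarrow C \times K$ is the base change along $C \to W$ of the same diagram for $W$. Hence $\sigma_k(C)$ is the base change of $\sigma_k(W)$.
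\end{proof}

\begin{theorem} \label{thm:boolean}
Let $\Scal$ be a Boolean Grothendieck topos. Then the following are equivalent:
\begin{enumerate}
\item $\Scal$ is grouplike;
\item $\Scal$ is EILC;
\item every essential, hyperconnected, local geometric morphism to $\Scal$ is locally connected.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:enough-rigid} we only need to show that (3) implies (1). Let $\alpha : q \to p$ be a homomorphism between points $\Ecal \to \Scal$ such that some $\alpha_K$ is not invertible. By Lemma \ref{lmm:complemented}, $\alpha_K$ is a proper subobject of $p^*K$. We replace $\Ecal$ by the closed subtopos of $\Ecal/p^*K$ complementary to this subobject. Then $\Ecal$ is nondegenerate, and there is a global section $k : 1 \to p^*K$ disjoint from the image of $\alpha_K$.

Since $\Scal$ is Boolean, $p$ is open, and we can apply Proposition \ref{prop:graphs} with $W = 1$. The subobject $\sigma_k(1) \subseteq K$ is nonzero because $\Ecal$ is nondegenerate. So $K \times \sigma_k(1)$ meets the diagonal of $K$. On the other hand, $(\alpha_K,k) : q^*K \to p^*(K \times K)$ factors through the inverse image of the complement of the diagonal, so $\sigma_k(K)$ does not meet the diagonal. Hence $\sigma_k(K) \neq K \times \sigma_k(1)$, and $g$ is not locally connected.
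\end{proof}

For a topological group $G$, let $\Cont(G)$ be the Boolean topos of continuous $G$-sets. It is EILC if $G$ is discrete or compact \cite{hemelaer}. We can now give the exact condition for non-archimedean Polish groups, i.e.\ for closed subgroups of the group $\Sym(\NN)$ with the topology of pointwise convergence. The condition is the one that Gao \cite{gao} related to the absence of proper elementary self-embeddings of countable structures.

\begin{corollary} \label{cor:cli}
Let $G$ be a closed subgroup of $\Sym(\NN)$. Then $\Cont(G)$ is EILC if and only if $G$ has a compatible complete left-invariant metric.
\end{corollary}
\begin{proof}
All compatible left-invariant metrics on $G$ have the same Cauchy sequences, and the restriction of the usual complete metric on $\NN^\NN$ is one of them. So by Theorem \ref{thm:boolean} we have to show that $\Cont(G)$ is grouplike if and only if $G$ is closed in $\NN^\NN$. We write $M$ for the $G$-set $\NN$.

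Suppose that a sequence $(g_n)$ in $G$ converges to a map $j$ not in $G$. Then $j$ is not bijective. For an element $x$ of a continuous $G$-set, the stabilizer of $x$ contains the pointwise stabilizer of a finite subset of $\NN$, so $g_nx$ is eventually constant. Sending $x$ to the eventual value defines an endomorphism of the forgetful functor, whose component at $M$ is $j$. So $\Cont(G)$ is not grouplike.

Conversely, let $\alpha : q \to p$ be a homomorphism that is not invertible. The orbits in the finite powers $M^n$ generate $\Cont(G)$, so by Lemma \ref{lmm:complemented} the monomorphism $\alpha_M$ is not invertible. As in the previous proof, we may assume that the domain of $p$ is nondegenerate and that there is a $k : 1 \to p^*M$ disjoint from the image of $\alpha_M$. For $(c,l)$ in $M^n \times M$, with orbit $O(c,l)$, let $P(c,l) \subseteq q^*M^n$ be the preimage of $p^*O(c,l)$ under $(\alpha_{M^n},k)$. We call $(c,l)$ \emph{realized} if $P(c,l) \neq 0$. For $n = 0$ some $l$ is realized, and we fix it. If $(c,l)$ is realized, then $l$ is not an entry of $c$, by the choice of $k$.

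Suppose that $(c,l)$ is realized, and take $d$ in $M$. By Lemma \ref{lmm:complemented} we have $P(c,l) \subseteq q^*O(c)$. The preimage of $P(c,l)$ under the epimorphism $q^*O(c,d) \to q^*O(c)$ is nonzero, and $(\alpha_{M^{n+1}},k)$ maps it to $p^*\big(O(c,d) \times_{O(c)} O(c,l)\big)$. So one of the orbits in this fiber product is realized. That orbit projects onto $O(c,l)$, so it contains an element $(c,\gamma d,l)$, where $\gamma$ is an element of $G$ fixing $c$.

We now construct $g_n$ in $G$ such that $(g_n(0),\dots,g_n(n-1),l)$ is realized. Start with $g_0 = 1$. Given $g_n$, apply the previous paragraph with $d = g_n(n)$ and put $g_{n+1} = \gamma g_n$. Then $g_{n+1}$ agrees with $g_n$ below $n$. The sequence converges in $\NN^\NN$ to a map whose image omits $l$, so $G$ is not closed in $\NN^\NN$.
\end{proof}

For example, the Schanuel topos $\Cont(\Sym(\NN))$ is CILC but not EILC.

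Finally, we call a topos \textbf{regular} if it is the classifying topos of a regular theory. Equivalently, it is the topos of sheaves on a small regular category, for the topology generated by the regular epimorphisms. Models of a regular theory are closed under products, and the projections provide surjective homomorphisms.

\begin{theorem} \label{thm:regular}
Let $\Scal$ be a regular topos. Then the following are equivalent:
\begin{enumerate}
\item $\Scal$ is localic;
\item $\Scal$ is Hopfian;
\item $\Scal$ is CILC;
\item every precohesive geometric morphism to $\Scal$ is locally connected.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of (1), (2) and (3) implies the next statement, by Corollary \ref{cor:decidable}, Proposition \ref{prop:enough-rigid} and the definitions. Now let $\Scal = \Sh(\Ccal)$ with $\Ccal$ regular, and suppose that $\Scal$ is not localic. We identify $\Ccal$ with its image in $\Scal$. Then some object $B$ of $\Ccal$ is not subterminal.

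Let $p : \Scal/(B \times B) \to \Scal$ be the \'etale morphism, with generic sections $b_1, b_2 : 1 \to p^*B$. The functor $C \mapsto p^*C \times p^*C$ on $\Ccal$ preserves finite limits and regular epimorphisms, so it is the restriction of $q^*$ for a point $q$. The first projection extends to a homomorphism $\alpha : q \to p$. The diagonal extends to a section of $\alpha$, so $\alpha$ is surjective.

We apply Proposition \ref{prop:graphs} with $W = B^3$ and
\begin{equation*}
b = \big( (b_1,b_2,b_1),\, (b_1,b_2,b_2) \big) : 1 \longrightarrow p^*W \times p^*W = q^*W.
\end{equation*}
The resulting morphism $g$ is precohesive. Take $K = 1$, with $k$ the unique section, and let $V = \{(x,y,z) : z = x\} \subseteq W$, which is an object of $\Ccal$. We have $NW = 1$ and $\nu_W = (b_1,b_2,b_1)$. So $\sigma_k(W)$ is the image of $(x,y) \mapsto (x,y,x)$, which is $V$. Further, $NV$ is the subterminal object on which $b_1 = b_2$, so $\sigma_k(V) = \{(x,y,z) : x = y = z\}$. Since $B$ is not subterminal, this is different from $V = V \times_W \sigma_k(W)$. So $g$ is not locally connected, and (4) fails.
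\end{proof}

\begin{example} \
\begin{enumerate}
\item The classifying toposes of objects, of groups and of commutative rings are regular and not localic, so they are not CILC.
\item The construction is not limited to regular toposes. In the Zariski topos, let $p$ be the identity and let $q$ classify the local ring $R[\epsilon]/(\epsilon^2)$. The projection to $R$ has a section, so it defines a surjective homomorphism $q \to p$. Take $W = R$, $b = \epsilon$, $K = 1$ and $V = \{0\}$. Then $\sigma_k(W) = V$, while $\sigma_k(V)$ is empty. So the Zariski topos is not CILC, and the morphism $0 : 1 \to R$ cannot be omitted in Example \ref{ex:finite-test}(2).
\end{enumerate}
\end{example}

\end{document}
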